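\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieb}{\mathfrak b}
\newcommand{\liel}{\mathfrak l}
\newcommand{\Krew}{\mathrm{Krew}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Cyclic sieving for $q$-Kreweras numbers, without cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiner and Sommers proved that in types $A,B,C,D$ the $q$-Kreweras numbers exhibit cyclic sieving on the generalized noncrossing partitions of a given parabolic type. We give a short proof that treats all Weyl groups at once, and so also settles their conjecture in the exceptional types. Neither side of the identity is computed. Both are shown to count the same $W$-orbits among the fixed points of one explicit polynomial map.
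\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Kreweras numbers count noncrossing set partitions by their block sizes. Reiner and Sommers \cite{RS} used Springer theory to define $q$-analogues of them for every Weyl group, and proved in the classical types that their values at roots of unity count symmetric noncrossing partitions. This paper gives a simpler proof of that result, valid in all types. It is stated as Theorem~\ref{main} and follows at once from Theorems~\ref{evaluation} and~\ref{model}, which are proved in Sections~\ref{evaluation-section} and~\ref{model-section}.

Throughout, $\lieg$ is a complex simple Lie algebra with adjoint group $G$, Cartan subalgebra $V$, root system $\Phi$, Weyl group $W$, rank $r$ and Coxeter number $h$. Put $S=\CC[V]$. A \emph{flat} $X\subset V$ is an intersection of reflecting hyperplanes, and $[X]$ denotes its $W$-orbit. Fix an integer $s\geq1$. Outside Section~\ref{formula-section} we always take
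$$m=sh+1.$$

\subsection{Noncrossing partitions and the cyclic action}

Fix a Coxeter element $c$. The reflection length of $w\in W$ is $|w|=\codim V^w$, and a factorization $c=c_0c_1\cdots c_s$ is \emph{minimal} if $\sum_j|c_j|=r$. Identity factors are allowed. Armstrong's set $NC^{(s)}(W)$ \cite{Armstrong} consists of the multichains $w_1\leq\cdots\leq w_s$ below $c$ in absolute order. We identify these with minimal factorizations by
$$(c_0,c_1,\dots,c_s)=(w_1,\ w_1^{-1}w_2,\ \dots,\ w_s^{-1}c).$$
The \emph{type} of such an element is $[V^{w_1}]=[V^{c_0}]$. Armstrong's action of $\ZZ/sh\ZZ$ is generated by
\begin{equation}\label{action}
(c_0,c_1,\dots,c_s)\longmapsto(c_0',\ cc_sc^{-1},\ c_1,\dots,c_{s-1}),
\end{equation}
where $c_0'$ is determined by the requirement that the product be $c$; see also \cite[(3.1)]{KM}.

\subsection{The $q$-Kreweras numbers}

For a nilpotent $e\in\lieg$, let $\BB_e$ be its Springer fiber in the flag variety $\BB$, and let $A(e)$ be the component group of $Z_G(e)$. The group $W\times A(e)$ acts on $H^*(\BB_e)$, trivially on $H^0$. Define graded characters $Q_{e,\phi}$ of $W$, indexed by the irreducible characters $\phi$ of $A(e)$, by
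$$\sum_j q^j\tr\bigl(wa,H^{2j}(\BB_e)\bigr)=\sum_\phi\phi(a)\,Q_{e,\phi}(w;q).$$
They are the same over $\CC$ as in good characteristic.

Let $\theta=(\theta_1,\dots,\theta_r)\colon V\to V$ be a $W$-equivariant polynomial map, homogeneous of degree $m$, with $\theta^{-1}(0)=\{0\}$. By the Koszul resolution, $S/(\theta)$ has dimension $m^r$ and a graded character that does not depend on $\theta$. Sommers \cite{Sommers} defines $f_{e,\phi}(m;q)\in\ZZ[q]$ by
\begin{equation}\label{definition}
\sum_j q^j\tr\bigl(w,(S/(\theta))_j\bigr)=\sum_{(e,\phi)}f_{e,\phi}(m;q)\,Q_{e,\phi}(w;q),
\end{equation}
summed over conjugacy classes of pairs with $Q_{e,\phi}\neq0$. The \emph{$q$-Kreweras number} of the orbit $\OO$ of $e$ is
$$\Krew(\Phi,\OO,m;q)=f_{e,1}(m;q).$$
For a flat $X$, let $\liel_X$ be its centralizer in $\lieg$, and let $\OO_X$ be the orbit of a principal nilpotent element of $\liel_X$. By the Bala--Carter theorem, $\OO_X=\OO_Y$ if and only if $[X]=[Y]$.

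\subsection{Results}

\subsubsection{Cyclic sieving}

\begin{theorem}\label{main}
Let $W$ be any irreducible Weyl group, let $d$ divide $sh$, and let $\zeta$ be a primitive $d$-th root of unity. For every flat $X$, the value $\Krew(\Phi,\OO_X,sh+1;\zeta)$ is the number of elements of $NC^{(s)}(W)$ of type $[X]$ fixed by an element of order $d$ in $\ZZ/sh\ZZ$.
\end{theorem}

This is \cite[Conjecture~1.4]{RS}, which grew out of a question of Bessis and Reiner \cite[\S6]{BR}. In types $A,B,C,D$ it is \cite[Theorem~1.7]{RS}. The proof there goes type by type. It finds product formulas, evaluates them at roots of unity, controls the leading power of $q$ by congruences, and compares the result with enumerations of planar and annular diagrams. None of these steps is needed here.

\subsubsection{Values at roots of unity}

\begin{definition}
A map $\theta$ as above is \emph{admissible} if $d\theta_v-1$ is invertible at each point of
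$$V^\theta=\{v\in V:\theta(v)=v\}.$$
This set is stable under $W$ and under multiplication by $sh$-th roots of unity. The \emph{type} of an orbit $Wv$ is $[X]$, where $X$ is the smallest flat containing $v$.
\end{definition}

\begin{theorem}\label{evaluation}
If $\theta$ is admissible and $\zeta^{sh}=1$, then $\Krew(\Phi,\OO_X,m;\zeta)$ is the number of $W$-orbits $O\subset V^\theta$ of type $[X]$ with $\zeta O=O$.
\end{theorem}

The passage from $S/(\theta)$ to $V^\theta$ is due to Armstrong, Reiner and Rhoades \cite{ARR}. The other ingredient, Lemma~\ref{orbit-lemma}, extends Springer's theorem on regular elements \cite{Springer}. Statements of its kind were proved by Morita and Nakajima \cite{MN} in type $A$, and by Shoji \cite{Shoji} for certain Levi subgroups in general type. Equivariant localization on Springer fibers is used in a similar way by Treumann \cite{Treumann} and by Kumar and Procesi \cite{KP}.

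\subsubsection{Noncrossing partitions as fixed points}

\begin{theorem}\label{model}
There is an admissible $\theta$ and a type-preserving bijection $V^\theta/W\to NC^{(s)}(W)$ that carries multiplication by $e^{-2\pi i/sh}$ to the map \eqref{action}.
\end{theorem}

This is the form, at the level of $W$-orbits, of the intermediate parking conjecture of \cite{ARR,Rhoades1}. That conjecture was proved for the infinite families, one at a time, in \cite{ARR,Rhoades1,Rhoades2}. The recent preprint \cite{Chataland} also treats these parking spaces. We have seen only excerpts of it, and claim no priority for the statement of Theorem~\ref{model}.

Our map is $\theta(v)=T(v)^sv$, for a matrix $T$ that comes from Saito's work on $V/W$ \cite{Saito}. Up to normalization, $T$ is multiplication by the Euler field in Dubrovin's Frobenius structure \cite{Dubrovin}. Lemma~\ref{flow-lemma} is familiar in that setting, but we prove it directly. The bijection is Bessis's monodromy labeling \cite{Bessis}. Its behavior under scalars was exploited in \cite{Bessis,Douv1}, and Douvropoulos \cite{Douv2} proposed this geometry as a route to the Kreweras numbers.

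\subsubsection{Product formulas}

Section~\ref{formula-section} is a supplement and is not used for Theorem~\ref{main}. It gives a shorter derivation of the classical product formulas \cite[Theorem~1.5]{RS}. We do not treat the exceptional tables, the positivity theorem or the $q$-Narayana numbers of \cite{RS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reviewing Springer representations and the discriminant}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section states the results that we quote. Some were first obtained by case analysis, but our use of them is uniform.

\subsection{Springer representations}

\begin{enumerate}
\item[(S1)] The cohomology $H^*(\BB_e)$ vanishes in odd degrees \cite{DLP}.

\item[(S2)] The pairs $(e,\phi)$ in \eqref{definition} index the irreducible characters $\chi_{e,\phi}$ of $W$. The difference $Q_{e,\phi}-q^{\dim\BB_e}\chi_{e,\phi}$ is a $\ZZ[q]$-combination of characters attached to orbits of larger dimension than that of $e$; see \cite{BM} and \cite[\S24]{LusztigV}. Hence, for any $\zeta\ne0$, the class functions $Q_{e,\phi}(\,\cdot\,;\zeta)$ are linearly independent.

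\item[(S3)] For a torus $K\subset Z_G(e)$, the action of $W$ on $H^*(\BB_e)$ lifts to a graded $H^*_K(\mathrm{pt})$-linear action on $H^*_K(\BB_e)$, which commutes with the normalizer of $K$ in $Z_G(e)$. The restriction map $\iota\colon S=H^*_G(\BB)\to H_K^*(\BB_e)$ is $W$-equivariant.
\end{enumerate}

Property (S3) is a formal consequence of Lusztig's construction \cite{LusztigGreen}; compare \cite{KP}. Indeed, $W$ acts on the $G$-equivariant complex $R\pi_*\CC$, where $\pi\colon\tilde\lieg\to\lieg$ is the Grothendieck resolution, and $\iota$ is restriction from the equivariant cohomology of this complex to that of its stalk at $e$.

\subsection{The discriminant and its monodromy}\label{discriminant}

Choose orthonormal coordinates on $V$ and basic invariants $I_1,\dots,I_r$, of degrees $d_1\le\dots\le d_{r-1}<d_r=h$. Write points of $V/W=\CC^r$ as $p=(y,z)$, with $z=I_r$, and put $p+u=(y,z+u)$ for $u\in\CC$. Scalar multiplication on $V$ descends to $V/W$, and $t(p+u)=tp+t^hu$.

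Let $J=(\partial I_i/\partial x_j)$. The discriminant $\Delta=(\det J)^2$ is an invariant of degree $rh$ and is squarefree in $\CC[y,z]$. Over $\Delta\neq0$, the map $V\to V/W$ is a covering with group $W$. The element $c$ has an eigenvector $v_0$ with eigenvalue $e^{2\pi i/h}$ and $\Delta(v_0)\neq0$. The invariants $I_1,\dots,I_{r-1}$ must vanish at $v_0$, so we may scale it to lie over $(0,1)$. It follows that $\Delta$ has degree $r$ in $z$, with constant leading coefficient. Define
$$\Lambda(p)=\text{the multiset of the $r$ roots $u$ of }\Delta(p+u)=0.$$
This is the Lyashko--Looijenga map. It satisfies $\Lambda(tp)=t^h\Lambda(p)$. We write $\Lambda(v)=\Lambda(Wv)$ for $v\in V$, and $\Lambda(p)\subset\Sigma$ when every root lies in the set $\Sigma$.

Let $U$ be the set of $p$ such that all members of $\Lambda(p)$ have negative real part. It is the region where $\operatorname{Re}z$ exceeds a continuous function of $y$, so it is contractible, and $\Delta\ne0$ on it. Let $b\colon U\to V$ be the continuous section with $b(0,1)=v_0$.

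Let $\Sigma=\{\lambda_0,\dots,\lambda_k\}$ be a subset of the closed unit disc. If $\Lambda(p)\subset\Sigma$, then $p+2\in U$, and there is a monodromy homomorphism
$$\rho_p\colon\pi_1(\CC\setminus\Sigma,\,2)\to W.$$
By definition, the lift of $p+\gamma$ that starts at $b(p+2)$ ends at $\rho_p(\gamma)\,b(p+2)$. Paths are composed from left to right. If $\delta$ is the counterclockwise circle $|u|=2$, then $\rho_p(\delta)=c$, as one sees by shrinking $p$ to $0$. A \emph{distinguished basis} consists of counterclockwise lassos $\gamma_j$ around the $\lambda_j$, with noncrossing tails, such that $\gamma_0\cdots\gamma_k=\delta$.

\begin{theorem}[{Bessis \cite[Theorem~7.20]{Bessis}}]\label{bessis}
For any distinguished basis, $p\mapsto(\rho_p(\gamma_0),\dots,\rho_p(\gamma_k))$ is a bijection from $\{p\in V/W:\Lambda(p)\subset\Sigma\}$ to the set of minimal factorizations of $c$ into $k+1$ factors. The length $|\rho_p(\gamma_j)|$ is the multiplicity of $\lambda_j$ in $\Lambda(p)$.
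\end{theorem}

See also \cite{Douv2}, which fills in some points of the proof. Bessis centers the multiset, omits identity factors, and uses one particular base point and basis. The two forms are equivalent: changing $z$ translates $\Lambda(p)$, scalars rotate it, and any two distinguished bases differ by Hurwitz moves, which permute the minimal factorizations. In type $A$ the theorem is Riemann's existence theorem for polynomials. It serves here in place of the diagram models of $NC^{(s)}(W)$ quoted in \cite{RS}.

Two consequences will be used. Only finitely many $v$ have $\Lambda(v)\subset\Sigma$, and only $v=0$ has $\Lambda(v)\subset\{0\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{evaluation}}\label{evaluation-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The plan is to expand the left side of \eqref{definition} at $q=\zeta$ one $W$-orbit at a time.

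\subsection{The contribution of one orbit}

\begin{lemma}\label{orbit-lemma}
Let $O\subset V$ be a $W$-orbit of type $[X]$, let $\zeta$ be a root of unity with $\zeta O=O$, and let $e\in\OO_X$. There is an $a\in A(e)$ such that, for all $w\in W$,
$$\#\{x\in O:wx=\zeta x\}=\sum_\phi\phi(a)\,Q_{e,\phi}(w;\zeta).$$
\end{lemma}

\begin{proof}
Take $v\in O$ with smallest flat $X$, and take $e$ principal in $\liel_X$. The group $L=Z_G(v)$ has Lie algebra $\liel_X$, and its connected center is a torus $K$ with Lie algebra $X$. Choose $n\in G$ with $nv=\zeta v$. Then $n$ normalizes $L$ and $K$. The principal nilpotents of $\liel_X$ form one $L$-orbit, so after multiplying $n$ by an element of $L$ we may assume $ne=e$. Let $a$ be the class of $n$ in $A(e)$.

By (S1), $H=H_K^*(\BB_e)$ is a graded free module over $H^*_K(\mathrm{pt})=\CC[X]$, and its fiber at $0\in X$ is $H^*(\BB_e)$. Let $\sigma$ act on $H_K^{2j}(\BB_e)$ as $\zeta^jwn$. It is semilinear with respect to the automorphism $F(x)\mapsto F(\zeta n^{-1}x)$ of $\CC[X]$, and $\zeta n^{-1}$ fixes the line $\{tv:t\in\CC\}$ pointwise. Restricting to this line, we get a degree-preserving linear endomorphism of a graded free $\CC[t]$-module. In a homogeneous basis its diagonal entries are constants. So $\sigma$ has the same trace on the fibers of $H$ at $0$ and at $v$. At $0$ this trace is the right side of the lemma.

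To find the fiber at $v$, consider a Borel subalgebra $\lieb$ containing $v$. It meets $\liel_X$ in a Borel subalgebra, so it contains $X$ and is fixed by $K$. Thus $v$ does not lie in the Lie algebra of the $K$-stabilizer of any non-fixed point. By the localization theorem \cite[\S6]{GKM}, restriction identifies the fiber of $H$ at $v$ with $H^*(\BB_e^K)$.

For $\lieb\in\BB^K$, the image of $v$ in $\lieb/[\lieb,\lieb]\cong V$ is a point of $O$. The $\lieb$ that give any one point of $O$ form a copy of the flag variety of $L$. Exactly one of them contains $e$, because $e$ is principal in $\liel_X$. Hence $\BB_e^K\cong O$. The fiber at $v$ is therefore the space of functions on $O$, and $\iota$ induces the map that restricts polynomials from $V$ to $O$, which is onto.

The element $n$ fixes the image of $\iota$, since $G$ acts trivially on $H^*_G(\BB)$. So by (S3), $\sigma$ acts on functions on $O$ by $F(x)\mapsto F(\zeta w^{-1}x)$. Its trace is the left side of the lemma.
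\end{proof}

\subsection{Comparing coefficients}

\begin{proof}[Proof of Theorem~\ref{evaluation}]
The equations $\theta(x)=x$ have no solutions at infinity and no multiple solutions. By B\'ezout's theorem, $V^\theta$ has $m^r$ points. Filter the ring of functions on $V^\theta$ by degree. Its associated graded ring is a quotient of $S/(\theta)$, and equals $S/(\theta)$ because the dimensions agree. Taking the trace of $F(x)\mapsto F(\zeta w^{-1}x)$ on both rings, and then using Lemma~\ref{orbit-lemma}, we get
$$
\sum_{(e,\phi)}f_{e,\phi}(m;\zeta)\,Q_{e,\phi}(w;\zeta)
=\#\{x\in V^\theta:wx=\zeta x\}
=\sum_{\substack{O\in V^\theta/W\\ \zeta O=O}}\ \sum_\phi\phi(a_O)\,Q_{e_O,\phi}(w;\zeta).
$$
Here $e_O\in\OO_X$ exactly when $O$ has type $[X]$. By (S2) we may compare the coefficients of $Q_{e,1}$ for $e\in\OO_X$. On the left the coefficient is $\Krew(\Phi,\OO_X,m;\zeta)$. On the right, each $\zeta$-stable orbit of type $[X]$ contributes $1$.
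\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing $\theta$ and the proof of Theorem~\ref{model}}\label{model-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\Sigma$ is the set of roots of $g(u)=u^{s+1}-u$. Theorem~\ref{bessis} identifies $NC^{(s)}(W)$ with $\{p:\Lambda(p)\subset\Sigma\}$. So we look for a map $\theta$ whose fixed points are the $v$ with $\Lambda(v)\subset\Sigma$.

\subsection{A matrix with spectrum $\Lambda$}

The entries of $M=JJ^{\mathsf t}$ are invariants of degrees $d_i+d_j-2<2h$. Hence
$$M=M_0(y)+zM_1(y).$$
Since $\det M=\Delta$, the determinant of $M_1$ is the coefficient of $z^r$ in $\Delta$, which is a nonzero constant. So $M_1^{-1}$ has polynomial entries. Define
$$T=-J^{\mathsf t}M_1^{-1}J,\qquad\theta(v)=T(v)^s\,v.$$
From $J(wv)=J(v)w^{-1}$ we get $T(wv)=wT(v)w^{-1}$. With $D=\operatorname{diag}(t^{d_i-1})$ we have $J(tv)=DJ(v)$ and $M_1(tv)=t^{-h}DM_1(v)D$, so $T(tv)=t^hT(v)$. Thus $\theta$ is $W$-equivariant and homogeneous of degree $sh+1$.

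The matrix $T$ has the same characteristic polynomial as $-M_1^{-1}M$, and $\det(M+uM_1)=\Delta(p+u)$. Therefore \emph{the eigenvalues of $T(v)$, with multiplicity, are $\Lambda(v)$}.

\begin{lemma}\label{flow-lemma}
Let $P\in\CC[u]$. Along a solution of $\dot v=P(T(v))\,v$, the eigenvalues of $T(v)$ evolve by $\dot u=h\,uP(u)$. In particular, if $P(T(v))\,v=0$, then every eigenvalue of $T(v)$ is a root of $uP(u)$.
\end{lemma}

\begin{proof}
Regard differentials on $V/W$ as row vectors. The row $d\Delta\cdot J$ is the differential on $V$ of $(\det J)^2$, so it vanishes where $\det J=0$. Hence $d\Delta\cdot M=0$ on the hypersurface $\Delta=0$.

Since $\Delta$ is squarefree, the eigenvalues are distinct on a dense open set. There each eigenvalue $u$ is locally a holomorphic function of $p$. Differentiating $\Delta(p+u(p))=0$ shows that $du$ is a multiple of $d\Delta$ at the point $p+u$. So $du\cdot(M+uM_1)=0$, and
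$$(du\cdot J)\,T=-du\cdot MM_1^{-1}J=u\,(du\cdot J).$$
Also $(du\cdot J)\,v=hu$, because $u$ is homogeneous of degree $h$ on $V$. The derivative of $u$ along our vector field is therefore $(du\cdot J)\,P(T)\,v=h\,uP(u)$.

The equations $\dot u_i=h\,u_iP(u_i)$ induce a polynomial system of differential equations for the elementary symmetric functions of $u_1,\dots,u_r$. The elementary symmetric functions of $\Lambda(v)$ satisfy this system on a dense set, and hence everywhere. Uniqueness of solutions gives the first assertion. The second is the case of a constant solution.
\end{proof}

\subsection{The fixed points}

\begin{proposition}\label{fixed}
The map $\theta$ is admissible, and $V^\theta=\{v:\Lambda(v)\subset\Sigma\}$.
\end{proposition}

\begin{proof}
If $\theta(v)=0$, then Lemma~\ref{flow-lemma} with $P=u^s$ gives $\Lambda(v)\subset\{0\}$, so $v=0$. If $\theta(v)=v$, then the lemma with $P=u^s-1$ gives $\Lambda(v)\subset\Sigma$.

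Now suppose $\Lambda(v)\subset\Sigma$. We will show that $v$ is an attracting point of the vector field
$$\xi(x)=-g'(T(x))\,\bigl(\theta(x)-x\bigr).$$
By Lemma~\ref{flow-lemma}, its flow $\varphi_t$ moves eigenvalues by $\dot u=-h\,g(u)g'(u)$. Near $\lambda\in\Sigma$ this reads
$$\dot u=-h\,g'(\lambda)^2(u-\lambda)+O(|u-\lambda|^2),$$
and $h\,g'(\lambda)^2\geq2$ because $g'(\lambda)\in\{-1,s\}$. Let $\nu(x)$ be the largest distance from an eigenvalue of $T(x)$ to $\Sigma$. For small $\varepsilon>0$ it follows that
$$\nu(x)<\varepsilon\quad\Longrightarrow\quad\nu(\varphi_t(x))\leq e^{-t}\nu(x)$$
for all $t\ge0$ for which the flow is defined.

The continuous function $\nu$ has finitely many zeros. Choose a closed ball $B$ centered at $v$ that contains no other zero, and take $\varepsilon<\min_{\partial B}\nu$. A trajectory starting in $N=\{x\in B:\nu(x)<\varepsilon\}$ cannot reach $\partial B$. So the holomorphic maps $\varphi_t\colon N\to N$ exist for all $t\geq0$, fix $v$, and converge uniformly to the constant $v$ as $t\to\infty$.

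In particular $\xi(v)=0$. Since $g'(T(v))$ is invertible, this gives $\theta(v)=v$, and then
$$d\xi_v=-g'(T(v))\,(d\theta_v-1).$$
By Cauchy's estimates, $\exp(t\,d\xi_v)=(d\varphi_t)_v$ tends to $0$. So $d\xi_v$ is invertible, and so is $d\theta_v-1$.
\end{proof}

\subsection{Types and the cyclic action}

\begin{proof}[Proof of Theorem~\ref{model}]
Put $\omega=e^{-2\pi i/sh}$. Let $\alpha$ be the clockwise arc of $|u|=2$ of angle $2\pi/s$, from $2$ to $2\omega^h$. Rotation by $\omega^h$ preserves $\Sigma$ and gives an automorphism
$$R(\gamma)=\alpha\cdot(\omega^h\gamma)\cdot\alpha^{-1}$$
of $\pi_1(\CC\setminus\Sigma,2)$, with $R^s(\gamma)=\delta^{-1}\gamma\delta$. Let $\gamma_1$ be the lasso around $1$ with straight tail, and put $\gamma_j=R^{j-1}(\gamma_1)$ for $1\le j\le s$. Let $\gamma_0$ be the lasso around $0$ whose tail runs just above the real axis. Then $\gamma_0,\dots,\gamma_s$ is a distinguished basis. By Proposition~\ref{fixed} and Theorem~\ref{bessis}, setting $c_j=\rho_p(\gamma_j)$ defines a bijection $V^\theta/W\to NC^{(s)}(W)$.

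\smallskip\noindent\textsf{Types.}
A lift of $p+\gamma$, for a very small circle $\gamma$ around $0$, stays near one point of the orbit $p$. So $c_0$ fixes some $v$ over $p$. The smallest flat $X$ containing $v$ is the fixed space of the stabilizer $W_v$, and hence $X\subset V^{c_0}$. The gradients of the $I_i$ at $v$ are fixed by $W_v$, so $J(v)$ and $T(v)$ have rank at most $\dim X$. Thus the multiplicity of $0$ in $\Lambda(v)$ is at least $\codim X$. That multiplicity is $|c_0|=\codim V^{c_0}$, so $X=V^{c_0}$.

\smallskip\noindent\textsf{The action.}
Let $p'=\omega p$ correspond to $(c_0',\dots,c_s')$. The path
$$t\longmapsto e^{-it}\,b(e^{it}p'+2),\qquad 0\le t\le 2\pi/sh,$$
lifts $p'+\alpha$ and runs from $b(p'+2)$ to $\omega\,b(p+2)$. Multiplication by $\omega$ commutes with $W$ and carries lifts of $p+\gamma$ to lifts of $p'+\omega^h\gamma$. Hence $\rho_{p'}(R(\gamma))=\rho_p(\gamma)$ for all $\gamma$. Taking $\gamma=\gamma_j$ gives $c'_{j+1}=c_j$ for $1\leq j<s$. Taking $\gamma=\gamma_s$ gives $c^{-1}c_1'c=c_s$. This is \eqref{action}.
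\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under the bijection of Theorem~\ref{model}, the subgroup of order $d$ in $\ZZ/sh\ZZ$ acts as the group of scalars generated by $\zeta$. Its fixed elements of type $[X]$ thus correspond to the $\zeta$-stable $W$-orbits of type $[X]$ in $V^\theta$. By Theorem~\ref{evaluation}, their number is $\Krew(\Phi,\OO_X,m;\zeta)$.
\end{proof}

\begin{example}
Take type $B_2$ and $s=1$, with $y=(x_1^2+x_2^2)/2$ and $z=x_1^2x_2^2$. Then $\Delta=16z(y^2-z)$ and $\Lambda=\{-z,\ y^2-z\}$. The six points $(y,z)$ of $V^\theta/W$, grouped by type, are
$$(0,-1),\qquad(\pm i,-1),\qquad(\pm1,0),\qquad(0,0).$$
Multiplication by $i$ on $V$ changes the sign of $y$. This matches the four $q$-Kreweras numbers $1$, $q^2+q^4$, $q^4+q^6$, $q^8$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Product formulas in the classical types}\label{formula-section}
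%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section starts from the same published inputs as \cite[\S3]{RS}, and shortens the computation by writing it as one average. Here $m$ is any positive integer that is prime to $n$ in type $A_{n-1}$, and odd in types $B_n,C_n,D_n$.

Let $e$ have Jordan type $\lambda$, with $\ell$ parts, of which $\mu_j$ equal $j$. Let $L(\lambda)$ be the number of odd $\mu_j$, and write $\hat N=\lfloor N/2\rfloor$. Let $\tau_\epsilon$ be the sum of $\hat\mu_j$ over those $j\equiv\epsilon\pmod 2$ with $\mu_j$ even. Put $t=q^{-1}$ and $(x)_N=\prod_{i=1}^N(1-x^i)$.

\begin{proposition}
We have $\Krew(\Phi,\OO_\lambda,m;q)=q^{mr-\dim Z_G(e)}E$, where
$$
E=\frac{(1-t)\prod_{j=1}^{\ell-1}(1-t^{m-j})}{\prod_j(t)_{\mu_j}}\quad\text{in type }A,
\qquad
E=\frac{\prod_{j=1}^{\hat\ell}(1-t^{m+1-2j})}{\prod_j(t^2)_{\hat\mu_j}}\quad\text{in types }B,C,
$$
and in type $D$, with $k=m+1-\ell$,
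$$
E=\frac{\prod_{j=1}^{\hat\ell-1}(1-t^{m+1-2j})}{\prod_j(t^2)_{\hat\mu_j}}\cdot
\begin{cases}
1&\text{if $\mu_1$ is odd},\\
1-t^{k+\mu_1}&\text{if $\mu_1$ is even and }L(\lambda)>0,\\
1-t^{k+\mu_1}+t^{\tau_1}(1-t^k)&\text{if }L(\lambda)=0.
\end{cases}
$$
If $\lambda$ labels two orbits in type $D$, each of them has half of this value.
\end{proposition}

\begin{proof}
In these types $A(e)$ is an elementary abelian $2$-group. Write the graded $A(e)$-character of $\operatorname{Hom}_W(V,H^*(\BB_e))$ as $\sum_jq^{m_j}\pi_j$. For $e$ split over $\FF_q$, with twists $e_a$, Sommers's formula \cite[Equation~18]{Sommers} reads
$$f_{e,1}=q^{mr}\sum_{a\in A(e)}\frac{\prod_j(1-\pi_j(a)t^{m-m_j})}{|Z_{G(\FF_q)}(e_a)|}.$$
Let the basic invariants of the Lie algebra of the reductive part of $Z_G(e)$ have degrees $b_i$ and $A(e)$-characters $\epsilon_i$. The denominator above is $|A(e)|\,q^{\dim Z_G(e)}\prod_i(1-\epsilon_i(a)t^{b_i})$, by \cite[\S2.9]{Carter}. Hence
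$$E=\frac1{|A(e)|}\sum_{a\in A(e)}\frac{\prod_j(1-\pi_j(a)t^{m-m_j})}{\prod_i(1-\epsilon_i(a)t^{b_i})}.$$
This average is unchanged by isogeny, so we work in $PGL$, $SO$ or $Sp$.

By \cite{LS,Spaltenstein,Sommers}, the $m_j$ are $1,2,\dots,\ell-1$ in type $A$, and $1,3,\dots,2\hat\ell-1$ in types $B,C$. In type $D$ they are $1,3,\dots,2\hat\ell-3$, together with the extra exponent $\ell-\hat\mu_1-1$ when $\mu_1$ is even. Every $\pi_j$ is trivial, except that the extra exponent carries the character $a_1$ defined below.

In type $A$, the group $A(e)$ is trivial and the reductive part is $(\prod_jGL_{\mu_j})/GL_1$, which gives the formula.

In the other types the reductive part consists of the elements of determinant one in $\prod_jG_j$. Here $G_j=O_{\mu_j}$ for $j$ odd in types $B,D$ and for $j$ even in type $C$, and $G_j=Sp_{\mu_j}$ otherwise. Let $a_j=\pm1$ be the determinant on $G_j$. The factor $G_j$ contributes $1/(t^2)_{\hat\mu_j}$ to the summand, multiplied by $1+a_jt^{\hat\mu_j}$ if it is orthogonal of positive even dimension. The signs that occur in this way are independent, except in type $D$ with $L(\lambda)=0$, where the only relation is $\prod a_j=1$. So averaging extracts the constant term in the signs, and in that one case also the coefficient of their full product.

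This settles types $B,C$, and type $D$ with $\mu_1$ odd or zero. For $\mu_1$ even and positive, use
\[(1-a_1t^{k+\hat\mu_1})(1+a_1t^{\hat\mu_1})=(1-t^{k+\mu_1})+a_1t^{\hat\mu_1}(1-t^k).\qedhere\]
\end{proof}

To recover the form of \cite[Theorem~1.5]{RS}, replace each $1-t^i$ by $q^{-i}(q^i-1)$. Let $\lambda'$ be the conjugate partition, put $c(\lambda)=\sum_j\lambda'_j\lambda'_{j+1}$, and note that
$$\sum_j(\lambda_j')^2=c(\lambda)+\tfrac12\Bigl(\ell^2+\sum_j\mu_j^2\Bigr).$$
The dimension of $Z_G(e)$ is $\sum_j(\lambda'_j)^2-1$ in type $A$. Otherwise it is $\frac12\bigl(\sum_j(\lambda'_j)^2\pm\sum_{j\text{ odd}}\mu_j\bigr)$, with the plus sign only in type $C$. With $\psi=m(n-\hat\ell)-c(\lambda)/2-L(\lambda)/4$, the resulting exponents of $q$ in types $A,B,C$ are
$$m(n-\ell)-c(\lambda),\qquad\psi+\tau_1+\tfrac14,\qquad\psi+\tau_0+\hat\ell^2-\tfrac14\ell^2.$$
In type $D$, the terms $1$, $1-t^{k+\mu_1}$ and $t^{\tau_1}(1-t^k)$ give
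$$\psi+\tau_1+m+1-\hat\ell,\qquad\psi+\tau_1+\hat\ell-\mu_1,\qquad\psi+\hat\ell.$$
The remaining factors $q^i-1$ are the products and $q$-multinomial coefficients of \cite{RS} written out in full.

\end{document}
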